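\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\DTS}{\mathcal{DT}}
\newcommand{\Cst}{\mathfrak{C}}
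\newcommand{\Fst}{\mathfrak{F}}
\newcommand{\Gst}{\mathfrak{G}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Nst}{\mathfrak{N}}
\newcommand{\Sst}{\mathfrak{S}}
\newcommand{\Xst}{\mathfrak{X}}
\newcommand{\Yst}{\mathfrak{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ka}{K}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{H}

\title[Existence of motivic DT functions]{Severi--Brauer schemes and the existence of motivic Donaldson--Thomas functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
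We determine in which realizations of the Grothendieck ring of varieties Donaldson--Thomas functions exist for categories of homological dimension at most one in characteristic zero. We first prove the motivic integrality conjecture, with integer coefficients and over the whole moduli space, modulo the relations which identify Severi--Brauer schemes with projective bundles. This needs neither a cohomological realization nor an extension of residue fields. We then prove an exact criterion. For a $\lambda$-ring theory satisfying a flatness or a separation condition, Donaldson--Thomas functions exist for all such categories if and only if the class of every Severi--Brauer scheme is divisible by the class of its geometric fiber.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Donaldson--Thomas invariants began as integers attached to moduli spaces of stable sheaves on a Calabi--Yau threefold \cite{Th}. Behrend's formula \cite{Be} exhibits them as weighted Euler characteristics, and this allowed Joyce and Song \cite{JS} and Kontsevich and Soibelman \cite{KS1,KS2} to include strictly semistable objects. In the second approach one starts from the class of the moduli stack in the Grothendieck ring of varieties, localized at $\LL=[\AA^1]$ and at all $\LL^n-1$, and extracts the invariants by a plethystic logarithm. The integrality conjecture predicts that the denominators $\LL^n-1$ disappear in the process.

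After passing to Hodge structures the conjecture is a theorem. This is due to Kontsevich and Soibelman \cite{KS2} and Efimov \cite{Ef} for the invariants, and to Meinhardt and Reineke \cite{MR,Me} for the Donaldson--Thomas \emph{function} on the moduli space. Davison and Meinhardt lifted it to an isomorphism of mixed Hodge modules \cite{DM2}, and their result was extended to symmetric stacks in \cite{BDIKP}.

For naive motives the situation is different. Meinhardt and Reineke \cite{MR} show that the value of the Donaldson--Thomas function at a point becomes integral after a finite extension of the residue field, and they doubt that the extension can be avoided. The main theorem of Davison and Meinhardt's paper \cite{DM}, Theorem 1.1 there, states that Donaldson--Thomas functions exist in every $\lambda$-ring theory which receives a morphism from naive motives. Its proof rests on the assertion, quoted from \cite{Me}, that no such extension is needed. The doubt is justified, as an argument of Ekedahl \cite{Ek} shows (see Example \ref{enriques}), and so that theorem requires an additional hypothesis.

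The purpose of this paper is to find the hypothesis. Over the simple locus, the moduli space of framed objects is a Severi--Brauer scheme, and the definition of a Donaldson--Thomas function asks for its class to be divisible by that of a projective space. We show that this necessary condition is also sufficient, on all strata of the moduli space and for all categories at once.

We use the language of \cite{DM} over a field $\kk$ of characteristic zero. A $\lambda$-ring $(\Sch_\kk,ft)$-theory $R$ assigns a group $R(X)$ to each variety, together with pull-backs, push-forwards, exterior products and operations $\sigma^n:R(X)\to R(\Sym^nX)$. As in \cite{DM}, we always assume that $-\LL^{1/2}$ is a line element. We call $R$ \emph{flat} if every $R(X)$ is flat over $\ZZ[\LL^{\pm1/2}]$. We call it \emph{separated} if no nonzero element of any $R(X)$ is annihilated by a cyclotomic polynomial in $\LL$ or divisible by all powers of one. Torsion free $\QQ[\LL^{\pm1/2}]$-modules have the first property, and the modules $M\otimes\ZZ[\LL^{\pm1/2}]$, for an arbitrary abelian group $M$, have the second. A Severi--Brauer scheme has \emph{degree} $n$ if its geometric fibers are $\PP^{n-1}$.

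\begin{theorem}[Existence criterion]\label{criterion}
Let $\phi:\underline{\Ka}_0(\Sch^{ft})[\LL^{-1/2}]\to R$ be a morphism of $\lambda$-ring $(\Sch_\kk,ft)$-theories over $\kk$, with $R$ flat or separated. The following are equivalent.
\begin{enumerate}
\item[(a)] Every category $\Ab$ as in section \ref{setting} has an $R$-valued Donaldson--Thomas function.
\item[(b)] The quiver with one vertex and two loops has an $R$-valued Donaldson--Thomas function.
\item[(c)] For every Severi--Brauer scheme $P\to Z$ of degree $n$, the element $\phi[P\to Z]$ is divisible by $[\PP^{n-1}]$ in $R(Z)$.
\end{enumerate}
If $R$ is separated, they are also equivalent to
\begin{enumerate}
\item[(d)] $\phi[P\to Z]=\phi[\PP^{n-1}_Z\to Z]$ for every such $P\to Z$.
\end{enumerate}
The function in \textup{(a)} is unique.
\end{theorem}

The second result has no hypothesis on the target, and it covers morphisms which are only defined over the moduli space $\Msp$ of $\Ab$. This is how potentials enter in \cite{DM}. By a \emph{Severi--Brauer relation} over $X$ we mean a difference of Weil restrictions
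\begin{equation}\label{relation}
[\Res_{Z'/Z}P\to X]-[\Res_{Z'/Z}\PP^{n-1}_{Z'}\to X],
\end{equation}
where $Z$ is a variety over $X$, $Z'\to Z$ is finite \'etale, and $P\to Z'$ is a Severi--Brauer scheme of degree $n$. The relations with $Z'=Z$ generate the others under pull-backs, push-forwards and the $\lambda$-operations.

\begin{theorem}[Motivic integrality]\label{integrality}
Let $\Ab$ be as in section \ref{setting}. There are classes $D_d\in\Ka_0(\Sch^{ft}_{\Msp_d})[\LL^{-1/2}]$ which, after inverting all $\LL^n-1$, agree with the motivic Donaldson--Thomas function $\DTS(\Ab)_d$ modulo Severi--Brauer relations.

Consequently, let $\phi:\underline{\Ka}_0(\Sch^{ft})[\LL^{-1/2}]\to R$ be a morphism of $\lambda$-ring $(Sm,proj)$-theories over $\Msp$ which annihilates these relations. If no $\LL^n-1$ is a zero divisor on $R(\id_\Msp)$, then $\phi_{\id}(D)$ is the unique Donaldson--Thomas function of $(\Ab,\phi)$.
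\end{theorem}

These statements do not follow from the Hodge theoretic ones by discarding the Brauer classes of the simple objects. The Grothendieck ring of varieties is not a special $\lambda$-ring \cite{LL}, and denominators also arise when a non-cyclic Galois group permutes simple summands whose Brauer classes vanish (Example \ref{biquadratic}). The main point is to trace these denominators back to Severi--Brauer schemes over other, auxiliary varieties.

We do so by proving a version for naive motives of the twisting theorem \cite[Theorem 9]{KS2} of Kontsevich and Soibelman. The method combines the Krull--Schmidt theorem with Hua's formula \cite{Hua}. Mozgovoy \cite{Mo} used that formula to derive properties of Kac polynomials from those of Donaldson--Thomas invariants, and we use it in the opposite direction. Inertia stacks play the role of Kac polynomials; they were applied to the pole at $\LL=1$ by Behrend and Ronagh \cite{BR}. Quotients of the Grothendieck ring by relations similar to (\ref{relation}) were considered by Behrend and Dhillon \cite{BD}.

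We do not know whether (c) implies (a) for theories which are neither flat nor separated. We also do not verify the hypotheses of Theorem \ref{integrality} for the vanishing cycle of Denef and Loeser.

Section 2 fixes the notation. In section 3 we introduce two notions of integrality, one for each kind of coefficients. Section 4 studies modules over semisimple algebras, which describe the local structure. Section 5 contains the twisting theorem, and the main results are proven in section 6. The facts about $\lambda$-rings which we need are collected in an appendix. We use no previous integrality theorem.

\section{Motivic functions and moduli of objects}

\subsection{Motivic functions}

A variety is a quasiprojective scheme over a field. Apart from algebraic closures, all fields are finitely generated over $\kk$. Let $\Lambda$ be $\ZZ$ or $\QQ$, write $v=-\LL^{1/2}$ and $[n]_\LL=(\LL^n-1)/(\LL-1)$ for $n\in\ZZ$, and put
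\[ S=\Lambda[v^{\pm1},(\LL^n-1)^{-1}:n\ge1],\qquad \KK(X)=\Ka_0(\Sch^{ft}_X)\otimes_{\ZZ[\LL]}S. \]
Let $\VV(X)\subset\KK(X)$ be the $\Lambda[v^{\pm1}]$-span of the classes of varieties. For a disjoint union of varieties we take the product over the components. Symmetric powers induce operations $\sigma^n:\KK(X)\to\KK(\Sym^nX)$ with $\sigma^n(vz)=v^n\sigma^n(z)$; see the appendix.

By spreading out and noetherian induction, $z\in\KK(X)$ vanishes if its value $z(x)\in\KK(\kk(x))$ vanishes at every point $x\in X$. Our stacks are disjoint unions of quotient stacks, or constructible substacks of these. They have classes $[Y/\Gl_r]=[Y]/[\Gl_r]$, see \cite{Ek,Br}. Applying the pointwise criterion on $Y$, we see that two representable stacks over $Y/\Gl_r$ have the same class if their fibers over all field valued points do. In particular, an equivalence on geometric points preserves classes.

A \emph{graded monoid} is a commutative monoid scheme $N=\bigsqcup_{s\ge0}N_s$ whose addition is of finite type and for which $N_0$ is the unit. We put $N_+=N\setminus N_0$. Convolution makes $\KK(N)$ a complete $\lambda$-ring, and $\Sym=\sum_n\sigma^n$ is an isomorphism from $\KK(N_+)$ to the multiplicative group $1+\KK(N_+)$. Its inverse is denoted by $\Log$. A \emph{face} of $N$ is a closed submonoid which contains a sum of geometric points only if it contains the summands. The following operations commute with $\Sym$ and $\Log$:
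\begin{itemize}
\item extension of the ground field, and restriction to a face;
\item push-forward along a finite type homomorphism $N\to N'$ with $N_+\to N'_+$;
\item \emph{rescaling}, that is, multiplication by $v^f$ for a homomorphism $f:N\to\ZZ$.
\end{itemize}
For a finite \'etale scheme $\Sigma$ over a field $K$ we write $\NN^\Sigma$ for the \'etale monoid $\Sym(\Sigma)$. Its geometric points are the vectors $m\in\NN^{\Sigma(\bar K)}$, of degree $|m|=\sum_im_i$. A point of $\Sym(Y)$ with residue field $K$ is a zero-cycle on $Y_K$. If $\Sigma$ is its support, the point lies in the face $\NN^\Sigma$ of $\Sym(Y)_K$.

\subsection{The categories}\label{setting}

Let $\Ab$ satisfy the assumptions (1)--(8) of \cite[Section 2]{DM}. Examples are semistable representations of a quiver of fixed slope for a generic stability condition, and semistable sheaves of fixed slope on a smooth projective curve. We use the following properties, which are recorded there.
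\begin{enumerate}
\item[(M1)] The stack of objects is a disjoint union $\Mst=\bigsqcup_{d\in\NN^{\oplus I}}\Mst_d$ of quotient stacks. It maps to a graded monoid $\Msp=\bigsqcup_d\Msp_d$, where the $\Msp_d$ are varieties whose geometric points are the semisimple objects. This map sends an object to the sum of its Jordan--H\"older factors.
\item[(M2)] There is a decomposition $\Msp=\bigsqcup_\gamma\Msp_\gamma$ over $\kk$ such that the Euler form $\dim\Hom(E,F)-\dim\Ext^1(E,F)$ has a constant value $(\gamma,\gamma')$ on $\Mst_\gamma\times\Mst_{\gamma'}$. This form is biadditive and symmetric.
\item[(M3)] Short exact sequences form a disjoint union of quotient stacks, representable over the middle term. Pulling back a stack over $\Mst_\gamma\times\Mst_{\gamma'}$ along the map to the outer terms multiplies its class by $\LL^{-(\gamma,\gamma')}$.
\end{enumerate}
That the decomposition in (M2) is defined over $\kk$ is implicit in \cite{DM}, and we make it part of the assumptions. It is automatic for quivers and for algebraically closed $\kk$.

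\subsection{Donaldson--Thomas functions}

For $f\in\NN^I$ let $\Msp_f=\bigsqcup_\gamma\Msp_{f,\gamma}$ be the moduli space of objects together with generators of type $f$, and put
\[ F_f=\sum_\gamma\LL^{(\gamma,\gamma)/2}[\Msp_{f,\gamma}\to\Msp]\in\underline{\Ka}_0(\Sch^{ft}_\Msp)[\LL^{-1/2}]. \]
Following \cite[Section 4.1]{DM}, a \emph{Donaldson--Thomas function} of $(\Ab,\phi)$ is a family $(D_d)_{d\neq0}$ of $R$-valued functions on the $\Msp_d$ such that
\begin{equation}\label{defining}
\phi(F_f)=\Sym\Big(\sum_{d\ne0}\LL^{1/2}[fd]_\LL D_d\Big)\qquad\text{for all }f\ne0.
\end{equation}
It is unique if no $\LL^n-1$ is a zero divisor. The \emph{motivic} Donaldson--Thomas function $\DTS(\Ab)\in\KK(\Msp)$ is
\[ \DTS(\Ab)=(\LL^{1/2}-\LL^{-1/2})\Log\Big(\sum_\gamma\LL^{(\gamma,\gamma)/2}[\Mst_\gamma\to\Msp]\Big). \]
The PT--DT correspondence \cite[Section 6.6]{DM}, which is a Hall algebra identity independent of integrality, states that
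\begin{equation}\label{ptdt}
\Log(F_f)_d=\LL^{1/2}[fd]_\LL\,\DTS(\Ab)_d\qquad\text{in }\KK(\Msp_d).
\end{equation}

\section{Orders}

\begin{definition}
An \emph{order} $\OO$ is a family of $\Lambda[v^{\pm1}]$-modules $\VV(X)\subset\OO(X)\subset\KK(X)$, indexed by the $\kk$-varieties, which is stable under pull-backs, push-forwards, exterior products and all $\sigma^n$.
\end{definition}

For a variety $X$ over a field $K\supset\kk$, let $\OO(X)$ consist of the pull-backs of elements of $\OO(X')$ along morphisms from $X$ to $\kk$-varieties $X'$. By spreading out, these groups are stable under field extension and under the four operations taken relative to $K$. Noetherian induction shows that $z\in\KK(X)$ lies in $\OO(X)$ if and only if all its values lie in $\OO$. This argument uses only pull-backs and push-forwards, so it applies to any family of subgroups stable under these. On a graded monoid, $\Sym$ and $\Log$ preserve the property of lying in $\OO$ up to a given degree.

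For a Severi--Brauer scheme $P\to Z$ of degree $n$ put
\[ e(P)=[P\to Z]/[n]_\LL\in\KK(Z). \]
Let $\II(X)\subset\KK(X)$ be the $S$-span of the relations (\ref{relation}). It is stable under pull-backs, push-forwards and products with arbitrary elements, and $1-e(P)\in\II(Z)$.

\begin{lemma}\label{ideal}
We have $\sigma^j(\II)\subset\II$ for $j\ge1$.
\end{lemma}

\begin{proof}
By the sum rule for $\sigma^j$, formula (\ref{scalar}) and compatibility with push-forwards, it suffices to consider one relation $z$ of the form (\ref{relation}) with $X=Z$. Let $w$ be the value of $\sigma^j(z)$ at a point with residue field $K$ and support $\Sigma\subset Z_K$. It depends only on $z|_\Sigma$. Let $\Sigma'\subset Z'_K$ be the preimage of $\Sigma$, and put $Q=\Res_{\Sigma'/K}P$ and $Q_0=\Res_{\Sigma'/K}\PP^{n-1}$. Over every residue field of $Q$ the scheme $P|_{\Sigma'}$ splits, so $z|_\Sigma$ and $w$ vanish there. Hence $[Q]w=0$. By Lemma \ref{norm}, $[Q_0]$ is a unit, and $w=([Q_0]-[Q])w/[Q_0]$ lies in $\II$.
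\end{proof}

\begin{definition}
For $\Lambda=\ZZ$ let $\OO_\ZZ=\VV+\II$, which is an order by Lemma \ref{ideal}. For $\Lambda=\QQ$ let $\OO_\QQ$ be the smallest order containing all $e(P)$.
\end{definition}

\begin{lemma}\label{regular}
Both $\OO=\OO_\ZZ$ and $\OO=\OO_\QQ$ contain all $e(P)$ and satisfy $\OO=\VV+(\LL-1)\OO$.
\end{lemma}

\begin{proof}
For $\OO_\ZZ$ use $\II=(\LL-1)\II$. The ring $\QQ[v^{\pm1},[n]_\LL^{-1}:n\ge1]$ is stable under the Adams operations. So $\VV[[n]_\LL^{-1}:n\ge1]$ is an order, and it contains $\OO_\QQ$. For $y\in\OO_\QQ(X)$ there is therefore a polynomial $g\in\QQ[x]$ with $g(1)=1$ and $g(\LL)y\in\VV(X)$. Now write $y=g(\LL)y+(1-g(\LL))y$.
\end{proof}

\section{Modules over semisimple algebras}

\subsection{Endomorphisms and automorphisms}

We write $I\Xst$ for the inertia stack of $\Xst$.

\begin{lemma}\label{levi}
Let $\Yst\to\Xst$ be bijective on isomorphism classes of geometric points and map each automorphism group isomorphically onto a Levi factor. If the unipotent radicals have dimension $u$, then $[\Yst]=\LL^u[\Xst]$ and $[I\Yst]=[I\Xst]$.
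\end{lemma}

\begin{proof}
The reduced fiber over a field valued point of $\Xst$ is a torsor under the unipotent radical, hence an affine space. This gives the first equation and also $[I\Xst\times_\Xst\Yst]=\LL^u[I\Xst]$. The fibers of $I\Xst\times_\Xst\Yst\to\Yst$ are semidirect products of the unipotent radical with the fibers of $I\Yst\to\Yst$. So the same class equals $\LL^u[I\Yst]$.
\end{proof}

Let $B$ be a finite dimensional semisimple $K$-algebra and $\Sigma$ the spectrum of its center. The geometric points of $\Sigma$ correspond to the simple $B_{\bar K}$-modules. Taking multiplicities maps the stack $\Sst(B)$ of finite dimensional $B$-modules to $N=\NN^\Sigma$, and we take classes in $\KK(N)$. We call $B$ \emph{split} if it is a product of matrix algebras over field extensions of $K$.

By a \emph{form} we mean a Galois invariant, integer valued bilinear form $c$ on $\ZZ^{\Sigma(\bar K)}$, not necessarily symmetric. The \emph{twist} $T_c:\KK(N)\to\KK(N)$ multiplies the value at $m$ by $\LL^{c(m,m)}$. With $\delta(m,m')=\sum_im_im'_i$, we define $Z(B)$ and $y(B)$ by
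\begin{equation}\label{defy}
Z(B)=T_\delta[\Sst(B)]=\Sym\Big(\frac{\LL\,y(B)}{\LL-1}\Big).
\end{equation}
Thus $Z(B)$ is the class of the stack of $B[x]$-modules.

Let $V$ be a finite dimensional $B$-bimodule. Let $\Xst$ be the stack of modules over its tensor algebra, that is, of $B$-modules $W$ with a $B$-linear map $\rho:V\otimes_BW\to W$. Let $\Nst$ be the stack of such modules with a nilpotent endomorphism. The dimension of $\Hom_B(V\otimes_BW,W')$ defines a form $a$. For $s\ge1$ put $c=a-\delta$ and
\[ \tilde c(\mathbf m,\mathbf n)=\sum_{r,r'=1}^s\min(r,r')\,c(m^r,n^{r'}),\qquad\nu(\mathbf m)=\sum_{r=1}^srm^r, \]
where $\mathbf m=(m^1,\dots,m^s)$ and $\mathbf n=(n^1,\dots,n^s)$ lie in $N^s$. This is the monoid belonging to the product algebra $B^s$.

\begin{proposition}\label{hua}\hfill
\begin{enumerate}
\item[(i)] $[I\Xst]=\Sym\big((\LL-1)\Log[\Nst]\big)$. For $V=0$ we have $(\LL-1)\Log[\Nst]=y(B)$, and hence $[I\Sst(B)]=\Sym(y(B))$.
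\item[(ii)] In degrees $\le s$ we have $[\Nst]=\nu_!T_{\tilde c}Z(B^s)$.
\item[(iii)] The element $y(B)$ is supported on the multiples of the basis vectors. There it is given by the elements $y(B_i)$, where the $B_i$ are the simple factors of $B$, regarded as algebras over their centers. If $B$ is split, then $y(B)=[\Sigma\hookrightarrow N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $U$ be $\AA^1$ or $\GG_m$, and consider the stack of objects of $\Xst$ with an endomorphism whose eigenvalues lie in $U$. It receives a morphism from the stack of finite reduced subsets $\{u_i\}\subset U$ labeled by nonzero objects $(E_i,\theta_i)$ of $\Nst$, given by $\bigoplus_i(E_i,u_i+\theta_i)$. By the decomposition into generalized eigenspaces, this is an equivalence on geometric points. By Lemma \ref{euler}, the class of the stack is $\Sym([U]\Log[\Nst])$. For $U=\GG_m$ the stack is $I\Xst$. For $U=\AA^1$ and $V=0$ its class is $Z(B)$.

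(ii) Stratify the stack of $B$-modules with a nilpotent endomorphism by the Jordan type $\mathbf m$, where $m^r$ counts the blocks of size $r$. The morphism from $\Sst(B^s)$ which sends $(W_r)$ to $\bigoplus_rW_r\otimes K[x]/(x^r)$ is as in Lemma \ref{levi} on each stratum, with
\[ u=\sum_{r,r'}\min(r,r')\,\delta(m^r,m^{r'})-\sum_r\delta(m^r,m^r). \]
The maps $\rho$ which commute with the endomorphism form a vector bundle of rank $\sum_{r,r'}\min(r,r')\,a(m^r,m^{r'})$ over the stratum. The formula follows.

(iii) A $B[x]$-module is a finite subset of $\Sigma$ labeled by nonzero $B_i[x]$-modules, so the first claim is Lemma \ref{euler} for $Y=\Sigma$. By Morita equivalence, the last claim reduces to Euler's identity $\sum_m\LL^{m^2}t^m/[\Gl_m]=\Sym(\LL t/(\LL-1))$.
\end{proof}

\subsection{Central simple algebras}

Let $B$ now be central simple of degree $n$, with Severi--Brauer variety $P$, and write $e(B)=e(P)$. Then $\KK(N)=\KK(K)[[t]]$ and $y(B)=\sum_{s\ge1}y_s(B)t^s$. Let $J_m\subset\KK(K)$ be the $S$-span of those varieties all of whose residue fields $F$ satisfy $\ind(B_F)\mid m$.

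\begin{lemma}\label{central}\hfill
\begin{enumerate}
\item[(i)] $y_1(B)=e(B)$, and $e(B)\,y_s(B)=0$ for $s\ge2$.
\item[(ii)] $[ns]_\LL\,y_s(B)\in\VV(K)$.
\item[(iii)] $y_s(B)\in J_s$.
\item[(iv)] If $B=B'\otimes B''$ and $\deg B''$ is prime to $s\deg B'$, then $y_s(B)=e(B'')\,y_s(B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complement of the zero section in the tautological rank $n$ bundle on $\Sst(B)_1$ is $P$. Hence $[\Sst(B)_1]=[P]/(\LL^n-1)$, which gives $y_1(B)$. For $s\ge2$, the element $y_s(B)$ vanishes over every residue field of $P$ by Proposition \ref{hua}(iii), so $[P]\,y_s(B)=0$.

(ii) The stack of $B[x]$-modules with a vector has class $Z(B)(\LL^nt)$. Such a pair is an extension of an arbitrary module $W''$ by a cyclic module $W'$ with a chosen generator. The latter form a disjoint union $H$ of varieties, namely of left ideals in $B[x]$. The spaces $\Hom(W'',W')$ and $\Ext^1(W'',W')$ have the same dimension, being the kernel and the cokernel of an endomorphism of $\Hom_B(W'',W')$. Therefore $Z(B)(\LL^nt)=[H]\,Z(B)(t)$, and
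\[ \Log[H]=\LL\sum_s[ns]_\LL\,y_s(B)\,t^s. \]

(iii) Clearly $J_mJ_{m'}\subset J_{m+m'}$. Let $X$ be one of the varieties spanning $J_m$. An $F$-point of $\Sym^jX$ is a zero-cycle $\sum_in_ix_i$ of degree $j$ on $X_F$. The index of $B_F$ divides each $[F(x_i):F]\,m$, and hence it divides $jm$. So $\prod_mJ_mt^m$ is a $\lambda$-subring. It contains $Z(B)$, because $\Sst(B)_m$ is the quotient by $\Gl_{nm}$ of the variety of $nm$-dimensional representations of $B$.

(iv) If $\ind(B_F)\mid s$, then $B''_F$ is split. By (iii) this gives $y_s(B)=e(B'')\,y_s(B)$. Over a splitting field of $B''$ the algebras $B$ and $B'$ are Morita equivalent, so $e(B'')\,y_s(B)=e(B'')\,y_s(B')$.
\end{proof}

The next lemma is only needed for condition (d) of Theorem \ref{criterion}.

\begin{lemma}\label{prime}
Suppose that $n=p$ is prime, and let $\Phi=(\LL^{p^2}-1)/(\LL^p-1)$. If an order $\OO$ contains $e=e(B)$, then $1-e\in\Phi^j\OO(K)$ for all $j$.
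\end{lemma}

\begin{proof}
The element $\epsilon=1-e$ annihilates every variety over whose residue fields $B$ splits. In particular it is idempotent, and it annihilates $J_m$ for $0<m<p$. If a module in $\Sst(B)_p$ has a nonzero vector which does not generate it, or a nonzero nilpotent endomorphism, then $B$ splits. The modules in $\Sst(B)_p$ with a generator form a single point. Taking $V=0$, we conclude
\[ \epsilon[\Nst_p]=\epsilon[\Sst(B)_p]=\epsilon/(\LL^{p^2}-1). \]
Put $Y=\epsilon\,y_p(B)$ and $Y'=\epsilon\,\sigma^p(e)$. Take the coefficients of $t^p$ in (\ref{defy}) and in $[\Nst]=\Sym(y(B)/(\LL-1))$, and multiply them by $\epsilon$. Using Lemma \ref{central}(iii) and (\ref{scalar}), we get
\[ \frac{\LL Y}{\LL-1}+\frac{\LL^pY'}{\LL^p-1}=\frac{\LL^{p^2}\epsilon}{\LL^{p^2}-1},\qquad\frac{Y}{\LL-1}+\frac{Y'}{\LL^p-1}=\frac{\epsilon}{\LL^{p^2}-1}. \]
Eliminating $Y$ yields $\Phi\,[p-1]_\LL Y'=[p^2-1]_\LL\,\epsilon=([p]_\LL\Phi-\LL^{p^2-1})\epsilon$. Hence $\epsilon\in\Phi\,\OO(K)$, and $\epsilon=\epsilon^j$ finishes the proof.
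\end{proof}

\section{Twisting by quadratic forms}

Throughout this section $\OO$ is $\OO_\ZZ$ or $\OO_\QQ$, and $N=\NN^\Sigma$ for a finite \'etale scheme $\Sigma$ over a field $K$.

\begin{definition}
A series $A\in1+\KK(N_+)$ is \emph{$s$-admissible} if $(\LL-1)\Log A$ lies in $\OO$ in degrees $\le s$. It is \emph{admissible} if this holds for all $s$.
\end{definition}

Admissibility is preserved by products, inverses, rescaling, push-forward along homomorphisms as in section 2.1, and restriction to faces.

\subsection{Integral twists}

\begin{theorem}\label{twisting}
The series $Z(B)$ is admissible for every semisimple algebra $B$. If $A$ is admissible, then so is $T_cA$ for every form $c$.
\end{theorem}

\begin{proof}
We prove the following statements together by induction on $s$, for all $K$, $\Sigma$, $B$ and $c$.
\begin{enumerate}
\item[$(P_s)$] $Z(B)$ is $s$-admissible.
\item[$(Q_s)$] $T_c$ preserves $s$-admissibility.
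\end{enumerate}
Both are empty for $s=0$. Assume $(P_{s-1})$ and $(Q_{s-1})$.

In Proposition \ref{hua}(ii), the fiber of $\nu$ over a vector $m$ with $|m|\le s$ consists of $(m,0,\dots,0)$ and of vectors of degree $<s$. The series $T_{\tilde c}Z(B^s)$ is $(s-1)$-admissible, and its restriction to the face $N\times0\times\dots\times0$ is $T_cZ(B)$. So for all $B$ and $V$,
\begin{equation}\label{congruence}
(\LL-1)\Log[\Nst]\equiv(\LL-1)\Log T_{a-\delta}Z(B)\pmod{\OO}\quad\text{in degrees }\le s.
\end{equation}

\medskip
\textbf{Step 1:} \emph{If $B$ is commutative and $V$ is arbitrary, then $[I\Xst]$ lies in $\OO$ in degrees $\le s$.}

The part of $\Xst$ of a given degree $\le s$ is a quotient $X/\Gl_r$. By Rosenlicht's theorem, $X$ has a finite invariant stratification whose strata admit geometric quotients. Testing at the points of these quotients, it suffices to show $[I\Gst]\in\OO(F)$ whenever $F$ is a field and $\Gst\subset\Xst_F$ is a reduced locally closed substack with a single geometric point $E$. Since $B$ is commutative, $\dim E\le s$. Write $E=\bigoplus_iE_i^{\oplus j_i}$ with pairwise non-isomorphic indecomposable modules $E_i$.

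Choose an object of $\Gst$ over a finite extension of $F$ and restrict scalars to $F$. This gives a module $M$ such that $M_{\bar F}$ is a sum of copies of $E$. Let $B'\subset\End(M)^{op}$ be a semisimple subalgebra complementary to the radical. The simple $B'_{\bar F}$-modules correspond to the $E_i$, and the vector $j=(j_i)$ is Galois invariant. The morphism $\Sst(B')_j\to\Gst$ given by $W\mapsto M\otimes_{B'}W$ is as in Lemma \ref{levi}. Hence
\[ [I\Gst]=[I\Sst(B')_j]=\Sym(y(B'))(j). \]
If $|j|<s$, this lies in $\OO$ by $(P_{s-1})$. If $|j|=s$, then all $E_i$ have dimension one. In that case every simple $B'_{\bar F}$-module occurs exactly once in $M_{\bar F}$, so $B'$ is split, and Proposition \ref{hua}(iii) applies.

\medskip
\textbf{Step 2:} \emph{The series $T_c\Sym([\Sigma]/(\LL-1))$ is $s$-admissible for every $\Sigma$ and $c$.}

Let $B$ be the commutative algebra with spectrum $\Sigma$. By Proposition \ref{hua}(iii), the series is a rescaling of $T_cZ(B)$. Suppose first that all matrix entries of $a=c+\delta$ are nonnegative. Then $a$ belongs to a bimodule, namely to a vector bundle on $\Sigma\times_K\Sigma$ with these ranks. The claim follows from Step 1, Proposition \ref{hua}(i) and (\ref{congruence}). In general put $c_n(m,m')=c(m,m')+n|m||m'|$. The claim holds for $c_n$ with $n\gg0$, and hence for $n=0$ by Lemma \ref{polynomial}(iii).

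\medskip
\textbf{Step 3:} \emph{The series $T_c\Sym(y/(\LL-1))$ is $s$-admissible for every $y\in\VV(N_+)$.}

Discarding degrees $>s$, we have a finite sum $y=\sum_in_iv^{k_i}[Y_i\to N_+]$ with $n_i\in\Lambda$. By Lemma \ref{polynomial}(ii) we may assume $n_i\in\NN$, and by repeating summands even $n_i=1$. Put $Y=\bigsqcup_iY_i$. Our series is the push-forward along $\Sym(Y)\to N$ of a rescaling of $T_c\Sym([Y]/(\LL-1))$, where the function $c(m,m)$ is pulled back to $\Sym(Y)$. Since $\Sym^nY$ maps to degrees $\ge n$, it suffices to test at the points of $\Sym^nY$ for $n\le s$. Restricting to the face generated by the support of such a point, we are in the situation of Step 2.

\medskip
\textbf{Step 4:} \emph{$(Q_s)$ holds.}

Only degrees $\le s$ matter, so we may assume that $A$ is admissible. By Lemma \ref{regular} we have $A=CA_0$, where $C\in1+\OO(N_+)$ and $A_0$ is as in Step 3. So $\theta=(\LL-1)\Log T_cA_0$ lies in $\OO$ in degrees $\le s$. For a point $m\in N$ with residue field $F$, let $\iota_m:N_F\to N$ be the translation by $m$, and consider the homomorphism $f_m=c(m,-)+c(-,m)$ on $N_F$. Then
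\[ T_cA=\sum_m\iota_{m!}\big((T_cC)(m)\cdot\LL^{f_m}T_cA_0\big),\qquad\LL^{f_m}T_cA_0=T_cA_0\cdot\Sym([f_m]_\LL\,\theta). \]
The projection formula gives $T_cA=C'\cdot T_cA_0$ with
\[ C'=\sum_m\iota_{m!}\big((T_cC)(m)\cdot\Sym([f_m]_\LL\,\theta)\big). \]
This series has constant term $1$ and lies in $\OO$ in degrees $\le s$. So it is $s$-admissible, and the same follows for $T_cA$.

\medskip
\textbf{Step 5:} \emph{$(P_s)$ holds.}

By Proposition \ref{hua}(iii) we must show that $y_s=y_s(B)$ lies in $\OO$ when $B$ is central simple of degree $n$. For $s=1$ this is Lemma \ref{central}(i). For $s\ge2$ the same lemma gives $y_s=(1-e(B))y_s\in\II$, which settles the case $\OO=\OO_\ZZ$.

Let $\OO=\OO_\QQ$ and $s\ge2$. By the primary decomposition of $B$ and Lemma \ref{central}(iv), we may assume that every prime factor of $n$ divides $s$. The series $Z(B)-\LL y_st^s/(\LL-1)$ is $s$-admissible by $(P_{s-1})$, since its $\Log$ vanishes in degree $s$. By $(Q_s)$ the same holds for its twist by $-\delta$. Hence the coefficient of $t^s$ in $(\LL-1)\Log T_{-\delta}Z(B)$ is congruent to $\LL^{1-s^2}y_s$ modulo $\OO$. By (\ref{congruence}) for $V=0$ and Proposition \ref{hua}(i), it is also congruent to $y_s$. Together with Lemma \ref{central}(ii) this shows
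\[ (\LL^{s^2-1}-1)\,y_s\in\OO\qquad\text{and}\qquad[ns]_\LL\,y_s\in\OO. \]
As $ns$ is prime to $s^2-1$, these two polynomials are coprime in $\QQ[\LL]$. Thus $y_s\in\OO$.
\end{proof}

\begin{example}\label{biquadratic}
The following example, which is not used later, shows why Step 2 is not formal. Let $L$ and $L'$ be distinct quadratic extensions of $K$, and let $L''$ be the third quadratic subfield of $LL'$. Take $\Sigma=\Spec L\sqcup\Spec L'$, and let $c(m,m)$ be the product of the degrees of $m$ on the two components. The value of $(\LL-1)\Log T_c\Sym([\Sigma]/(\LL-1))$ at $(1,1,1,1)$ comes from the Burnside ring of $(\ZZ/2)^2$. Counting fixed points of its subgroups, one finds
\[ \LL-1+[L]+[L']+\frac{[LL']-[L]-[L']-[L'']+2}{\LL+1}. \]
No Brauer class appears in these data, and the numerator has zero permutation character. The Severi--Brauer schemes which account for the denominator are those of the indecomposable modules in Step 1.
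\end{example}

\subsection{Half-integral twists}

\begin{corollary}\label{half}
Let $\chi$ be a symmetric form whose matrix entry $\chi_{ij}$ depends only on the Galois orbit of $i$ and the Galois orbit of $j$. Then multiplication by $\LL^{\chi(m,m)/2}$ preserves admissibility.
\end{corollary}

\begin{proof}
Let $r_\alpha:N\to\NN$ be the degrees on the components of $\Sigma$. Then $\chi(m,m)/2$ is the sum of an integral quadratic polynomial in the $r_\alpha$ and of some of the $r_\alpha^2/2$. By Theorem \ref{twisting} it suffices to treat $\LL^{r^2/2}$ for $r=r_\alpha$.

Let $A$ be admissible, and let $t$ be the variable of the second factor of $N\times\NN$. Put $E=\Sym(t/(1-\LL))$, and let $c$ be a form with value $r(m)j$ on the diagonal at $(m,j)$. Then $A'=E^{-1}\cdot T_c(AE)$ is admissible. Its part over $m$ is
\[ A(m)\,\frac{E(\LL^{r(m)}t)}{E(t)}=A(m)\prod_{i=0}^{r(m)-1}(1-\LL^it). \]
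So $A'$ is supported on the submonoid $\{j\le r(m)\}$. On its face $\{j=r(m)\}\cong N$ we find the admissible series with values $(-1)^r\LL^{r(r-1)/2}A(m)$. Rescaling by $v^r$ gives $\LL^{r^2/2}A(m)$.
\end{proof}

\section{Donaldson--Thomas theory}

\subsection{The motivic Donaldson--Thomas function}

\begin{theorem}\label{main}
For every $\Ab$ as in section \ref{setting}, the function $\DTS(\Ab)$ lies in $\OO_\ZZ(\Msp)$ and, with rational coefficients, in $\OO_\QQ(\Msp)$.
\end{theorem}

\begin{proof}
We test at a point $x\in\Msp$ with residue field $K$. The simple summands $E_i$ of the corresponding object over $\bar K$ are permuted by the Galois group and defined over a finite Galois extension. The sum of the conjugates of $\bigoplus_iE_i$ carries a descent datum, and so it descends to an object $M$ of $\Mst$ over $K$. The algebra $B=\End(M)^{op}$ is semisimple. Its monoid $N=\NN^\Sigma$ embeds as a face of $\Msp_K$ containing $x$, by $m\mapsto\bigoplus_iE_i^{\oplus m_i}$. Let $\Mst_N$ be the preimage of $N$ in $\Mst_K$. The morphism $\Sst(B)\to\Mst_N$ given by $W\mapsto M\otimes_BW$, which \'etale locally is a direct sum of copies of the $E_i$, is an equivalence onto the semisimple objects on geometric points.

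By (M2) the Euler form restricts to a form $\chi$ on $N$ as in Corollary \ref{half}. Write $T$ for the multiplication by $\LL^{\chi(m,m)/2}$. We have to show that $T[\Mst_N]$ is admissible. We compute its inverse by M\"obius inversion in the Hall algebra, an idea of Reineke \cite{Re}.

For $n\ge0$ let $\Cst(n)$ be the stack of chains $0=S_0\subset S_1\subset\dots\subset S_n$ with $S_n\in\Mst_N$ semisimple, and let $\Cst_n$ be the substack of strictly increasing chains. Direct sums define a morphism $\Sst(B^n)\to\Cst(n)$ as in Lemma \ref{levi}, with $u=\sum_{a<b}\delta(m^a,m^b)$. So $[\Cst(n)]$ is a push-forward of a twist of $Z(B^n)$, and it is admissible by Theorem \ref{twisting}. On the other hand,
\[ [\Cst(n)]=\sum_k\binom nk[\Cst_k], \]
where the sum is finite in each degree. By Lemma \ref{polynomial}(ii) we may put $n=-1$. Hence $\mu=\sum_k(-1)^k[\Cst_k]$ is admissible, and so is $T\mu$ by Corollary \ref{half}.

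Let $\Yst_k$ be the stack of chains in $\Cst_k$ together with an embedding of $S_k$ into an object $E\in\Mst_N$. Forgetting the last member of a chain maps the locus in $\Yst_{k+1}$ where $S_{k+1}$ is the socle of $E$ to the locus in $\Yst_k$ where $S_k$ is not the socle. These loci are constructible, and the map is an equivalence on geometric points. So all terms of $\sum_k(-1)^k[\Yst_k]$ cancel except for $E=0$, and the sum is $1$. By (M3) and the symmetry of $\chi$ we have $T[\Yst_k]=T[\Cst_k]\cdot T[\Mst_N]$. Therefore $T\mu\cdot T[\Mst_N]=1$, and $T[\Mst_N]$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrality}]
The first statement is the inclusion $\DTS(\Ab)_d\in\VV+\II$. Choose $D_d$ accordingly. By (\ref{ptdt}), the element $\Log(F_f)_d-\LL^{1/2}[fd]_\LL D_d$ maps into $\II(\Msp_d)$. After multiplication by a product of factors $\LL^n-1$, it is therefore a $\ZZ[v^{\pm1}]$-linear combination of Severi--Brauer relations. By the two hypotheses, $\phi_{\id}$ annihilates the element. Since $\phi_{\id}$ commutes with $\Log$, equation (\ref{defining}) holds for $\phi_{\id}(D)$.
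\end{proof}

\begin{remark}
Let $W:\Msp\to\AA^1$ be a potential, that is, a monoid homomorphism. The push-forward of $\DTS(\Ab)$ along $(\dim,W):\Msp\to\NN^{\oplus I}\times\AA^1$ is the naive version of the invariants of $(\Ab,W)$ which are defined by rapid decay cohomology in \cite{KS2}. Orders are stable under push-forward, so Theorem \ref{main} holds for these invariants with arbitrary $W$.
\end{remark}

\subsection{The existence criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
Under either hypothesis $R$ embeds into $R_S=R\otimes_{\ZZ[v^{\pm1}]}S$ for $\Lambda=\ZZ$, which proves uniqueness. If $R$ is flat, the same is true for $\Lambda=\QQ$. The morphism $\phi$ extends to a morphism $\KK\to R_S$ compatible with all operations. The preimage $\OO_\phi$ of $R\otimes\Lambda$ is an order, and (c) says that for $\Lambda=\ZZ$ it contains all $e(P)$. The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are trivial.

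\medskip
(b)$\Rightarrow$(c). Let $\Msp^s_n$ be the variety of simple $n$-dimensional representations of $\kk\langle x,y\rangle$, and let $P_n\to\Msp^s_n$ be the restriction of the framed moduli space for $f=1$. The nonlinear terms of $\Sym$ are supported away from $\Msp^s_n$. Restricting (\ref{defining}) therefore shows that $[n]_\LL$ divides $\phi[P_n\to\Msp^s_n]$.

A central simple algebra $B$ of degree $n$ over an infinite field $K$ is generated by two elements, because this is a nonempty open condition on an affine space. A surjection $K\langle x,y\rangle\to B$ defines a $K$-point of $\Msp^s_n$. The fiber of $P_n$ over it is the variety of left ideals of codimension $n$ in $B$. By spreading out, every Severi--Brauer scheme of degree $n$ is thus a pull-back of $P_n$ over each stratum of a suitable stratification of its base. This proves (c).

\medskip
(c)$\Rightarrow$(a) \emph{for flat $R$.} For $\Lambda=\QQ$ we have $\OO_\QQ\subset\OO_\phi$. Put $\theta=\phi(\DTS(\Ab)_d)$. By Theorem \ref{main}, $j\theta\in R$ for some integer $j\ge1$. By (\ref{ptdt}), also $[fd]_\LL\theta\in R$, and we choose $f$ with $fd>0$. The polynomial $[fd]_\LL$ is not a zero divisor on $\ZZ[v^{\pm1}]/j$, and by flatness it is not a zero divisor on $R/jR$. It annihilates the class of $j\theta$, so $j\theta\in jR$ and $\theta\in R$. Now (\ref{ptdt}) gives (\ref{defining}).

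\medskip
(c)$\Rightarrow$(d) \emph{for separated $R$.} Take $\Lambda=\ZZ$. If $P\to Z$ has prime degree $p$, apply Lemma \ref{prime} to $\OO_\phi$ at the points of $Z$. It shows that $\phi(1-e(P))$ is divisible in $R(Z)$ by all powers of the cyclotomic polynomial $\Phi$. So $1-e(P)\in\ker\phi$.

Membership in $\ker\phi$ can be tested pointwise. We show $1-e(B)\in\ker\phi$ for all central simple algebras $B$ over all fields, by induction on the order $m$ of the Brauer class $\alpha$ of $B$. The case $m=1$ is clear. Let $p$ be a prime factor of $m$. By a theorem of Merkurjev \cite{Mer}, the $p$-torsion of the Brauer group of a field is generated by classes of index $p$. Write $(m/p)\alpha$ as a sum of $r$ such classes, and let $Q$ be the product of their Severi--Brauer varieties of degree $p$. Over every residue field of $Q$ the order of $\alpha$ divides $m/p$, so $[Q](1-e(B))\in\ker\phi$ by induction. By the case of prime degree, $[Q]$ is congruent modulo $\ker\phi$ to the unit $[p]_\LL^r$. The claim follows.

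\medskip
(d)$\Rightarrow$(a). If $Z'\to Z$ is finite \'etale of degree $j$, then $[\Res_{Z'/Z}P]$ is the pull-back of $\sigma^j[P]$ along the canonical morphism $Z\to\Sym^jZ'$. So $\phi$ annihilates all relations (\ref{relation}), and Theorem \ref{integrality} applies.
\end{proof}

The proof of (b)$\Rightarrow$(c) uses no hypothesis on $R$, and it shows that an order containing all $\DTS(\Ab)$ contains all $e(P)$. So Theorem \ref{main} is optimal with rational coefficients: $\OO_\QQ$ is exactly the order generated by the Donaldson--Thomas functions. We finish by recalling why condition (c) is not automatic.

\begin{example}\label{enriques}
We use the torsion invariants of Ekedahl \cite{Ek}. Let $\kk=\CC$. For a smooth projective variety $X$ put $\tau(X)=\sum_j\operatorname{length}(\Ho^j(X,\ZZ)_{tors})\,x^j$. By Bittner's presentation \cite{Bi}, $\tau$ extends additively to $\Ka_0(\Sch^{ft}_\CC)$ with $\tau(\LL z)=x^2\tau(z)$. It therefore extends to $\KK(\CC)\to\QQ(x)$, with $v$ acting as $x$, and it maps $\VV(\CC)$ to Laurent polynomials.

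Let $Z$ be an Enriques surface. Its nontrivial Brauer class is represented by a Severi--Brauer scheme $P\to Z$ of degree two \cite{dJ}. The Euler class of this sphere bundle generates $\Ho^3(Z,\ZZ)=\ZZ/2$. The Gysin sequence gives $\Ho^2(P,\ZZ)_{tors}=\ZZ/2$ and $\Ho^3(P,\ZZ)=0$, so $\tau(P)=x^2+x^5$ by Poincar\'e duality. This is not divisible by $1+x^2$. Hence $e(P)\notin\VV(Z)$, and conditions (c) and (b) fail for naive motives themselves.
\end{example}

\appendix

\section{$\lambda$-rings}

\subsection{Polynomial operations}

The ring $S$ is a special $\lambda$-ring with Adams operations $v\mapsto v^n$. So every symmetric function $h$ with integer coefficients defines an operation $a\mapsto h[a]$ on $S$. The relation $\sigma^n(\LL z)=\LL^n\sigma^n(z)$ holds for naive motives. It implies that the $\sigma^n$ extend to $\KK$, keeping the sum rule, in such a way that
\begin{equation}\label{scalar}
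\sigma^n(az)=\sum_{\lambda\vdash n}m_\lambda[a]\,\sigma^{\lambda_1}(z)\sigma^{\lambda_2}(z)\cdots\qquad(a\in S).
\end{equation}
Here the $m_\lambda$ are the monomial symmetric functions; compare \cite[Appendix B]{DM}. The same formula extends the operations from $R$ to $R_S$.

A map $F:\KK(X)\to\KK(X')$ is a \emph{polynomial operation} if it is built in finitely many steps from $S$-linear maps, constants, sums, products and the $\sigma^n$. The components of $\Sym$ and $\Log$ are examples.

\begin{lemma}\label{polynomial}
Let $F$ be a polynomial operation, $\OO$ an order and $z_1,\dots,z_r\in\KK(X)$.
\begin{enumerate}
\item[(i)] If $F$ vanishes on the classes of varieties, then $F=0$.
\item[(ii)] Let $a_j(n)$ be integer valued polynomials in $n=(n_1,\dots,n_l)$. If $F(\sum_ja_j(n)z_j)$ lies in $\OO$ for all $n\in\NN^l$, then it does so for all $n\in\Lambda^l$.
\item[(iii)] Let $k_j\in\ZZ$. If $F(\sum_j\LL^{nk_j}z_j)$ lies in $\OO$ for $n\gg0$, then it does so for all $n\in\ZZ$.
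\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{scalar}), by the fact that $S$ is special, and by induction on the construction of $F$, there is a finite expansion
\[ F\Big(\sum_ja_jz_j\Big)=\sum_{\lambda^1,\dots,\lambda^r}m_{\lambda^1}[a_1]\cdots m_{\lambda^r}[a_r]\;w_{\lambda^1,\dots,\lambda^r} \]
whose coefficients $w$ do not depend on the $a_j\in S$.

For (i), let the $z_j$ be classes of varieties, and substitute $a_j=\sum_{i=1}^bx_{ji}$ with $b$ large and with nonnegative powers $x_{ji}$ of $\LL$. The right hand side becomes a polynomial in the $x_{ji}$, with coefficients $w$, which vanishes for all these values. Differences of distinct powers of $\LL$ are units, so all $w$ vanish by Vandermonde's determinant.

In (ii) the coefficients of the $w$ are integer valued polynomials in $n$. Newton's interpolation formula expresses the value at any $n\in\Lambda^l$ as a $\Lambda$-linear combination of values on $\NN^l$.

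In (iii) we obtain a finite sum $\sum_i\LL^{ni}w_i$. This sequence satisfies the linear recurrence with characteristic polynomial $\prod_i(x-\LL^i)$. Its constant term is a unit of $\ZZ[v^{\pm1}]$, so the recurrence can be run backwards inside $\OO$.
\end{proof}

\subsection{Norms and Euler products}

Let $\Sigma$ be finite \'etale of degree $j$ over $K$. For $z\in\KK(\Sigma)$ let $\Nm(z)\in\KK(K)$ be the value of $\sigma^j(z)$ at the point of $\Sym^j\Sigma$ given by $\Sigma$ itself.

\begin{lemma}\label{norm}
The map $\Nm$ is multiplicative, and $\Nm[\Fst]=[\Res_{\Sigma/K}\Fst]$ for every quotient stack $\Fst$ over $\Sigma$.
\end{lemma}

\begin{proof}
For a variety $Y\to\Sigma$, the fiber of $\Sym^jY$ over this point is $\Res_{\Sigma/K}Y$. So $\Nm$ is multiplicative on varieties, and hence in general by Lemma \ref{polynomial}(i). For $\Fst=Y/\Gl_r$, the morphism $\Res Y\to\Res\Fst$ is a torsor under $\Res\Gl_r$. It is trivial over every field by Hilbert's Theorem 90. Thus $[\Res\Fst]=\Nm[Y]/\Nm[\Gl_r]=\Nm[\Fst]$.
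\end{proof}

The last lemma is a relative form of the familiar description of motivic Euler products; compare \cite{Bilu,BM}. The paper \cite{BM} also contains the eigenvalue argument used in Proposition \ref{hua}(i).

Let $Y$ be a variety and let $N$ and $N'$ be graded monoids over $K$. Let $\nu:Y\times N\to N'$ be of finite type, additive in the second variable and degree preserving. Write $\Sym_Y$ for the operation $\Sym$ on the monoid $Y\times N$ relative to $Y$. Given a stack $\Fst\to Y\times N_+$, let $\Conf(Y,\Fst)$ be the stack of finite reduced subsets of $Y$ with an object of $\Fst$ over each point. It maps to $N'$ by summing the values of $\nu$.

\begin{lemma}\label{euler}
If $\Sym_Y(z)=1+[\Fst]$ for $z\in\KK(Y\times N_+)$, then $[\Conf(Y,\Fst)]=\Sym(\nu_!z)$.
\end{lemma}

\begin{proof}
For $b\in\KK(Y\times N_+)$, restrict $\sigma^n(b)$ to the locus in $\Sym^n(Y\times N_+)$ where the $n$ points of $Y$ are distinct, and push the result forward to $N'$. Let $C(b)$ be the sum of these elements over $n\ge0$. At a point of that locus, the value of $\sigma^n(b)$ is the norm of the restriction of $b$ to the support. So $C([\Fst])=[\Conf(Y,\Fst)]$ by Lemma \ref{norm}.

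It remains to prove $C(\Sym_Y(z)-1)=\Sym(\nu_!z)$ for all $z$. By Lemma \ref{polynomial}(i) we may assume that $z$ is the class of a variety $X$. The identity then expresses that an unordered tuple of points of $X$ can be grouped uniquely according to the images in $Y$.
\end{proof}

\end{document}
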